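\documentclass[11pt]{amsart}

\usepackage[bookmarks=true]{hyperref}
\usepackage{amsmath,amssymb,amsthm,array,enumerate,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbf H}
\newcommand{\G}{\mathrm G}
\newcommand{\bG}{\overline{\mathrm G}}
\newcommand{\hZ}{\widehat Z}
\newcommand{\D}{\mathscr D}
\newcommand{\E}{\mathscr E}
\newcommand{\OO}{\mathcal O}
\newcommand{\bs}{\backslash}

\begin{document}
\title[The smallest compact arithmetic orbifolds of odd dimension]
{The smallest compact arithmetic hyperbolic orbifolds of odd dimension}
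\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $n=2r-1\ge5$ be odd, and let $H=\Isom^+(\Hy^n)$. Belolipetsky and Emery
constructed a cocompact arithmetic lattice $\Gamma_{11}\subset H$ defined over
$k_0=\Q(\sqrt5)$, and stated that no cocompact arithmetic lattice of $H$ has
smaller covolume (\cite[Theorem 1]{BE}; see also the survey \cite{Bel}). For
$n=5$, Emery and Kellerhals \cite{EK} found the next two lattices, a subgroup of
index two in $\Gamma_{11}$ and a maximal lattice $\Gamma_{16}$. Their result
lists all cocompact arithmetic lattices of covolume at most $0.004$.

In this article we determine the three smallest maximal lattices in every odd
dimension, and we extend the list for $n=5$ to covolume $0.04$. It turns out
that \emph{the minimality of $\Gamma_{11}$ fails for every odd $n\ge13$}. Both
\cite{BE} and \cite{EK} assume that a cocompact lattice has field of definition
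$k\neq\Q$ (see \cite[\S2.3]{BE}). This holds for lattices defined by quadratic
forms, but not for those defined by skew-hermitian forms or by triality (see
\cite{BBKS} for the three constructions). For example, let $A$ be the division
algebra of degree $4$ over $\Q$ with invariants $\frac12,\frac14,\frac14$ at
$\infty,2,3$. The group $\SL_1(A)$ is anisotropic over $\Q$, and its group of
real points is $\Spin(5,1)$.

The lattices in the next theorem are constructed in \S\ref{sec:constr}. The
$\Gamma_N$ come from quadratic forms over $k_0$, and $N$ is the norm of the
relative discriminant of the splitting field. The lattice
$\Gamma_{\mathrm{tri}}$ is a triality form over $\Q$, attached to the cubic field
of discriminant $-23$. The $\Theta_D$ and $\Theta'_{-3}$ come from skew-hermitian
forms over the rational quaternion algebra ramified at $2$ and $3$, and the
subscript is the discriminant of the splitting field. We put
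\begin{align}
u_n&=\prod_{i=1}^{r-1}\frac{|\zeta(1-2i)|}{4},&
A_q&=\prod_{i=1}^{r-1}\bigl(q^i+(-1)^i\bigr),&
B_q&=\prod_{\substack{0<i<r\\ i\text{ odd}}}(q^{2i}-1).
\end{align}

\begin{theorem}\label{thm:main}
For every odd $n\ge5$, Table \ref{tab:main} lists the three maximal cocompact
arithmetic lattices of $H$ of smallest covolume, with covolumes $v_0<v_1<v_2$.
Every maximal cocompact arithmetic lattice of covolume at most $v_2$ is conjugate
in $\Isom(\Hy^n)$ to one of them.

In particular the smallest compact orientable arithmetic hyperbolic $n$-orbifold
is unique. It is $\Gamma_{11}\bs\Hy^n$ for $n\le11$. For $n\ge13$ it is defined
over $\Q$, and its volume is
\begin{align}
v_0=\begin{cases}
\frac14\,12^{r-1/2}\,B_2B_3\,L(r,\chi_{12})\,u_n& \text{if } n\equiv1\pmod4,\\[3pt]
\frac14\,3^{r-1/2}\,B_2A_3\,L(r,\chi_{-3})\,u_n& \text{if } n\equiv3\pmod4,
\end{cases}
\end{align}
where $\chi_D$ is the quadratic character of discriminant $D$.
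\end{theorem}

For $n=13$ the covolume of $\Gamma_{11}$ is about $3.15\cdot10^6$, which is more
than $40\,v_0$. The ratio grows superexponentially with $n$.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
$n$ & Lattices & $v_0,\ v_1,\ v_2$ (rounded)\\[3pt]
\hline\\[-8pt]
$5$ & $\Gamma_{11},\ \Gamma_{16},\ \Gamma_{19}$ & $0.001535,\ 0.003969,\ 0.006094$\\[2pt]
$7$ & $\Gamma_{11},\ \Gamma_{\mathrm{tri}},\ \Gamma_{16}$ & $0.000545,\ 0.001075,\ 0.002031$\\[2pt]
$9$ & $\Gamma_{11},\ \Gamma_{16},\ \Gamma_{19}$ & $0.00721,\ 0.0389,\ 0.0844$\\[2pt]
$11$ & $\Gamma_{11},\ \Theta_{-3},\ \Gamma_{16}$ & $9.87,\ 17.6,\ 77.6$\\[2pt]
$13$ & $\Theta_{12},\ \Theta_5,\ \Theta_8$ & $7.70\cdot10^4,\ 1.40\cdot10^5,\ 2.42\cdot10^5$\\[2pt]
$17,21,25,\dots$ & $\Theta_{12},\ \Theta_5,\ \Theta_8$ & see \eqref{eq:Theta}\\[2pt]
$15,19,\dots,31$ & $\Theta_{-3},\ \Theta'_{-3},\ \Theta_{-4}$ & see \eqref{eq:Theta}\\[2pt]
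$35,39,43,\dots$ & $\Theta_{-3},\ \Theta_{-4},\ \Theta'_{-3}$ & see \eqref{eq:Theta}\\[6pt]
\end{tabular}
\caption{The three smallest maximal lattices}
\label{tab:main}
\end{table}

In dimension five we can also classify the nonmaximal lattices. The first three
entries of the resulting list confirm \cite[Theorem 1]{EK}, and the fourth is
$\Gamma_{19}$.

\begin{theorem}\label{thm:five}
Up to conjugacy in $\Isom(\Hy^5)$, the group $\Isom^+(\Hy^5)$ has exactly forty
cocompact arithmetic lattices of covolume at most $0.04$. They are the subgroups
listed in Table \ref{tab:five}.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{cllr}
Maximal lattice & Covolume & Index (number of classes) & Total\\[3pt]
\hline\\[-8pt]
$\Gamma_{11}$ & $0.001535$ & $1$ (one), $2$ (one) & $2$\\[2pt]
$\Gamma_{16}$ & $0.003969$ & $1,3,5,7,9$ (one each), $2,4,6,8,10$ (three each) & $20$\\[2pt]
$\Gamma_{19}$ & $0.006094$ & $1,3,5$ (one each), $2,4,6$ (three each) & $12$\\[2pt]
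$\Gamma_{7}$ & $0.01999$ & $1$ (one), $2$ (three) & $4$\\[2pt]
$\Gamma_{31}$ & $0.0211$ & $1$ (one) & $1$\\[2pt]
$\Gamma^*_{16}$ & $0.03374$ & $1$ (one) & $1$\\[6pt]
\end{tabular}
\caption{The forty smallest lattices for $n=5$}
\label{tab:five}
\end{table}

\begin{cor}\label{cor:spec}
For every odd $n\ge5$, the two smallest volumes of compact orientable arithmetic
hyperbolic $n$-orbifolds are $v_0$ and $\min(v_1,2v_0)$. The three smallest are
\begin{enumerate}[\rm(i)]
\item $v_0<v_1<2v_0$ for $n=7,11,13,17,21$;
\item $v_0<2v_0<3v_0$ for $n=9$;
\item $v_0<2v_0<v_1$ for $n=5$ and for $n=25,29,\dots,61$.
\end{enumerate}
\end{cor}

In the other dimensions we only narrow the third volume down to two
possibilities; see \S\ref{sec:rmks}. There we also show that Theorem
\ref{thm:five} is false without the arithmeticity assumption.

As in \cite{BE,EK}, the proofs rest on Prasad's volume formula \cite{Pra} and on
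the work of Borel and Prasad \cite{BP}. We compute the index of a principal
arithmetic subgroup in its normalizer by global duality. This gives an exact
formula, analogous to Borel's formula in dimension three \cite{Bor}. Apart from
published tables, the only numerical input is the evaluation of a few Euler
products.

\section{Construction and properties of the lattices}
\label{sec:constr}

Let $k$ be a totally real field of degree $d$. A simply connected $k$-group $\G$
is \emph{admissible} if it is isomorphic to $\Spin(n,1)$ at one real place and is
compact at the others. Let $Z$ be its center (of order $4$), $\hZ$ the character
group of $Z$, and $\bG=\G/Z$. Let $\ell$ be the splitting field of $\G$, as in
\cite[\S2.4]{BE}. There are three cases.
\begin{itemize}
\item $\ell=k$. Then $k=\Q$, $r$ is odd, and $|\hZ(k)|=4$.
\item $[\ell:k]=2$. Then $\ell$ has one complex place if $r$ is even and $d-1$ if
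$r$ is odd, and $|\hZ(k)|=|Z(k)|=2$.
\item $[\ell:k]=3$ (\emph{triality}). Then $r=4$, $\ell$ has one complex place,
and $|\hZ(k)|=|Z(k)|=1$.
\end{itemize}
In the first two cases $\G$ is the spinor group of a central simple algebra of
degree $2r$ with orthogonal involution. We denote by $R$ the set of places where
this algebra is not split. It consists of an even number of finite places.

We write $\D_F$ for the absolute value of the discriminant of a field $F$. We put
$N=\D_\ell/\D_k^{[\ell:k]}$, and we let $t$ be the number of finite places of $k$
ramified in $\ell$.

\begin{prop}\label{prop:groups}
\begin{enumerate}[\rm(i)]
\item The arithmetic subgroups of $\G$ are cocompact, except when $k=\Q$,
$[\ell:k]\le2$ and $R=\emptyset$.
\item Let $\ell/k$ be an extension of degree $2$ or $3$ with the signature above.
In degree $2$ let $R$ be a set of an even number of finite places that do not
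split in $\ell$, and in degree $3$ let $R=\emptyset$. There is a unique admissible
group with these data that is quasisplit at all finite places outside $R$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) If they are not cocompact, then $\G$ has a proper parabolic $k$-subgroup by
Godement's criterion, so $k=\Q$. Over $\R$ this subgroup is the stabilizer of an
isotropic line. Its type is a single end vertex of the Dynkin diagram, and is
Galois invariant. This excludes triality. The algebra then has a right ideal of
reduced dimension one, so it is split. Conversely, an indefinite rational
quadratic form in $2r\ge6$ variables is isotropic.

(ii) Let $\bG{}^*$ be the quasisplit adjoint group attached to $\ell/k$. The
sequence
\[
H^1(k,\bG{}^*)\longrightarrow\bigoplus_vH^1(k_v,\bG{}^*)\longrightarrow
\operatorname{Hom}(\hZ(k),\Q/\Z)
\]
is exact \cite[2.6]{Kot}, and the first map is injective
\cite[Theorem 6.22]{PR}. The second map adds up the local invariants of the Tits
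algebras. So there is no obstruction in degree $3$, and in degree $2$ the only one
is the parity of $|R|$. The local classes are uniquely determined. Indeed, for
$v\in R$ the set $H^1(k_v,\bG{}^*)$ has two elements, and at a real place all
outer automorphisms of the prescribed form are realized over $\R$.
\end{proof}

Let $P=(P_v)$ be a coherent collection of parahoric subgroups of the $\G(k_v)$.
Let $\Lambda_P=\G(k)\cap\prod P_v$, let $\Lambda'_P$ be its image in $H$, and let
$\Gamma_P$ be the group of elements of $\bG(k)\cap H$ that normalize every $P_v$.
Every maximal arithmetic lattice of $H$ is of the form $\Gamma_P$
\cite[1.2 and 1.4]{BP}. By strong approximation $\Gamma_P\subset\Gamma_{P'}$
implies $P_v\subset P'_v$. Hence $\Gamma_P$ is maximal whenever all the $P_v$ are.

Let $v$ be a finite place, with residue field of order $q=q_v$. The group
$H^1(k_v,Z)=\bG(k_v)/\G(k_v)$ acts on the local Dynkin diagram of $\G$ over the
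maximal unramified extension of $k_v$ \cite[2.5]{Tits}. Let $\Omega_v$ be its
image in the automorphism group of the diagram, and let
$\Omega(P_v)\subset\Omega_v$ be the stabilizer of the type of $P_v$. If
$\Omega(P_v)$ is not transitive on the vertices of the facet of $P_v$, we may
enlarge $P_v$ without making $\Gamma_P$ smaller. \emph{We always assume that it is
transitive.}

We call $v$ \emph{standard} if $\G$ is quasisplit over $k_v$ and $P_v$ is
hyperspecial ($v$ unramified in $\ell$) or special ($v$ ramified). The group
$\Omega_v$ is simply transitive on the standard types. Let $M_v$ be the reductive
quotient of $P_v$, and $M^*_v$ that of a standard parahoric subgroup of the
quasisplit inner form. We put
\begin{align}
\lambda_v&=q^{(\dim M_v-\dim M_v^*)/2}\,
\frac{|M_v^*(\mathbb F_q)|}{|M_v(\mathbb F_q)|},&
\rho_v&=\frac{\lambda_v}{|\Omega(P_v)|}.
\end{align}
Thus $\rho_v=1$ at the standard places.

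Let $L_v\subset H^1(k_v,Z)$ be the preimage of $\Omega(P_v)$. Let $S_P$ be the
group of classes in $H^1(k,\hZ)$ that annihilate $L_v$, under local duality, at
every finite place $v$. Finally, put
\begin{align}
C_r&=\frac{(r-1)!}{(2\pi)^r}\prod_{i=1}^{r-1}\frac{(2i-1)!}{(2\pi)^{2i}},&
\E&=L_{\ell/k}(r)\prod_{i=1}^{r-1}\zeta_k(2i),
\end{align}
where $L_{\ell/k}=\zeta_\ell/\zeta_k$ if $[\ell:k]=2$ and $L_{k/k}=\zeta_k$. For
triality we put instead $\E=\zeta_k(2)\zeta_k(6)\zeta_\ell(4)/\zeta_k(4)$. All
Euler factors of $\E$ exceed $1$.

\begin{prop}\label{prop:vol}
The classes in $S_P$ are unramified at every finite place. The group
$\Gamma_P/\Lambda'_P$ is abelian, and
\begin{align}
[\Gamma_P:\Lambda'_P]&=2\,\frac{|Z(k)|}{|\hZ(k)|}\,|S_P|\prod_v|\Omega(P_v)|,
\label{eq:index}\\
\vol(\Gamma_P\bs\Hy^n)&=\frac{|\hZ(k)|}{|S_P|}\,\frac{\pi^r}{(r-1)!}\,
\D_k^{r^2-r/2}N^{r-1/2}\,C_r^d\,\E\prod_v\rho_v. \label{eq:vol}
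\end{align}
If $S_P=0$, then up to conjugacy $\Gamma_P$ depends only on $\G$ and on the
$\Omega_v$-orbits of the types of the $P_v$.
\end{prop}

\begin{proof}
Let $v$ be finite, and let $K_v$ be the kernel of $H^1(k_v,Z)\to\Omega_v$. We claim
that $K_v$ is the annihilator of the unramified classes in $H^1(k_v,\hZ)$. Let $T$
be the maximal torus of a Borel subgroup of the quasisplit inner form over $k_v$,
and $\overline T=T/Z$. The character groups of both tori are permutation modules.
Hence $H^1(k_v,Z)=\overline T(k_v)/T(k_v)$, and by \cite[2.5]{Tits} the group
$K_v$ is the image of the maximal compact subgroup of $\overline T(k_v)$. For the
same reason the sequence
\[
0\to\hZ\to X^*(\overline T)\otimes\Q/\Z\to X^*(T)\otimes\Q/\Z\to0
\]
remains exact on inertia invariants. So a class in $H^1(k_v,\hZ)$ is unramified
exactly when its image in $H^1(k_v,X^*(\overline T)\otimes\Q/\Z)$ is. By local
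class field theory, this means that the corresponding character of
$\overline T(k_v)$ is trivial on the maximal compact subgroup. This proves the
claim, and with it the first assertion. Local duality and the local Euler
characteristic formula now give
\begin{align}
|\Omega_v|=|\hZ(k_v)|,\qquad |K_v|=|Z(k_v)|\cdot|4|_v^{-1}. \label{eq:local}
\end{align}

Put $L_v=0$ at the real places. An element of $\bG(k)$ lies in $H$ exactly when
its class in $H^1(k,Z)$ is trivial at all real places. By the Hasse principle and
strong approximation for $\G$, the group $\Gamma_P/\Lambda'_P$ is therefore the
group of classes in $H^1(k,Z)$ that lie in $L_v$ for all $v$ (Rohlfs; see
\cite[2.9]{BP}). The Greenberg--Wiles formula \cite[8.7.9]{NSW} says that its
order is
\[
|S_P|\,\frac{|Z(k)|}{|\hZ(k)|}\prod_{\text{all }v}\frac{|L_v|}{|Z(k_v)|}.
\]
By \eqref{eq:local} the finite places contribute $4^d\prod|\Omega(P_v)|$ to the
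product. The real places contribute $2^{-1}4^{1-d}$. This proves \eqref{eq:index}.

By Prasad's formula \cite[3.7]{Pra}, normalized as in \cite[\S\S2.1, 2.6, 2.7]{BE},
\[
\vol(\Lambda'_P\bs\Hy^n)=|Z(k)|\,\frac{2\pi^r}{(r-1)!}\,
\D_k^{r^2-r/2}N^{r-1/2}\,C_r^d\,\E\prod_v\lambda_v ,
\]
and \eqref{eq:vol} follows.

Suppose that $S_P=0$, and replace $L_v$ by $H^1(k_v,Z)$ at finitely many finite
places. The same count shows that the order of the group of global classes is
multiplied by $\prod[\Omega_v:\Omega(P_v)]$. So $\bG(k)\cap H$ maps onto
$\bigoplus_v\Omega_v/\Omega(P_v)$. Two coherent collections with the same types
are conjugate under $\G(k)$ by strong approximation, which gives the last
assertion.
\end{proof}

For a number field $F$, let $h(F)$ be the number of characters of $F$ of order at
most $2$ that are unramified at all finite places. If $F$ has degree $m$ and has a
real place, then
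\begin{align}
h(F)\le 8\,(\pi/6)^m\,\D_F. \label{eq:h}
\end{align}
Indeed, the Brauer--Siegel inequality at $s=2$ (see \cite[\S6]{BP}) bounds the
product of the class number and the regulator by $4(\pi/12)^m\D_F$. The regulator
exceeds $1/4$ \cite{Fri}, and the narrow class number is at most $2^{m-1}$ times
the class number.

\begin{prop}\label{prop:S}
We have $S_P=0$ if $\ell=k=\Q$, $|S_P|\le2^{t-1}h(k)^2$ if $[\ell:k]=2$, and
$|S_P|\le h(\ell)$ if $[\ell:k]=3$. If $k=\Q$, $\ell=\Q(\sqrt3)$ and
$\Omega(P_3)=\Omega_3$, then $S_P=0$.
\end{prop}

\begin{proof}
In the first case $\hZ=\Z/4$, and $\Q$ has no unramified extension. In the third
case $\hZ$ is a direct summand of the module induced from $\Z/2$ over $\ell$, and
Shapiro's lemma applies.

In the second case there is an exact sequence $0\to\Z/2\to\hZ\to\Z/2\to0$ whose
class is the character $\chi$ of $\ell/k$. The image of $S_P$ in $H^1(k,\Z/2)$ has
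order at most $h(k)$. The kernel consists of quadratic characters, taken modulo
$\chi$, that agree with $1$ or with $\chi$ on each inertia group. There are at most
$2^{t-1}h(k)$ such classes. For $\ell=\Q(\sqrt3)$ the only nonzero one is that of
$\chi_{-4}$. It is nonzero at $3$, so it does not annihilate $L_3=H^1(\Q_3,Z)$.
\end{proof}

We now describe the local factors, using the tables of \cite{Tits} (compare the
mass formulas in \cite{GHY}). Let $v\in R$. Then the Frobenius reverses the local
Dynkin diagram, which is of type $D_r$ if $v$ is unramified in $\ell$ and of type
$C\text{-}B_{r-1}$ otherwise. Deleting the vertices of the facet of $P_v$, we see
that $M_v$ has the same dimension and order as
\begin{align}
\SO_a^\varepsilon(q^2)\times \mathrm U_b(q),\qquad a+b=r. \label{eq:M}
\end{align}
If $v$ is ramified, $a$ is odd. If $v$ is unramified, $a$ is even, and
$\varepsilon=+$ exactly when $v$ splits and $r$ is even, or $v$ is inert and $r$ is
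odd. The value $a=0$ occurs only for $\varepsilon=+$. The group $\Omega_v$ has order
$4$ if $v$ splits, and order $2$ otherwise. We have $\Omega(P_v)=\Omega_v$ if $a>0$.
For $a=0$ there are two types, which $\Omega_v$ exchanges. The group $P_v$ is
maximal unless $(a,\varepsilon)=(2,+)$. When $\ell=k$ all places count as split.

\begin{prop}\label{prop:rho}
Let $v$ be a nonstandard place. Then $\rho_v>1$. More precisely:
\begin{enumerate}[\rm(i)]
\item If $r\ge4$, then $\lambda_v>\frac25q^{r_v}$, where $r_v$ is the rank of $\G$
over the maximal unramified extension of $k_v$. Unless $v$ is totally ramified in a
cubic extension $\ell/k$, we have $\rho_v>q^{r-1}/5$.
\item If $r\ge4$ and $v\in R$, the values of $\rho_v$ are as follows.
\[
\begin{array}{l|l|l}
 & r\text{ even} & r\text{ odd}\\ \hline
\text{ramified} & \frac12A_q\ (a=1),\ \ \frac{1}{2(q+1)}B_q\ (a=r-1), & \frac12B_q\ (a=r),\rule{0pt}{13pt}\\[2pt]
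 & \text{otherwise}\ge\frac16q^{3(r-3)/2}A_q & \text{otherwise}\ge\frac12A_q\\[5pt]
\text{inert} & \frac12B_q\ (a=r), & A_q\ (a=0),\\[2pt]
 & \text{otherwise}\ge\frac16q^{3(r-2)/2}B_q & \text{otherwise}\ge\frac16q^{3(r-1)/2}A_q\\[5pt]
\text{split} & \ge\frac12A_q & \ge\frac1{12}q^{3(r-1)/2}A_q
\end{array}
\]
In particular $\rho_v\ge A_q/2$ for $r$ even, and $\rho_v\ge B_q/2$ for $r$ odd.
\item Let $r=3$. If $v\in R$, then $\rho_v\ge(q^2-1)/2$; moreover
$\rho_v\ge(q-1)(q^2+1)$ if $v$ is inert, and $\rho_v=(q-1)(q^2-1)(q^3-1)/4$ if $v$
splits. If $v\notin R$, then $\rho_v\ge(q^3-1)/2$, with one exception: the middle
vertex at a ramified place has $\rho_v=(q^2+1)/2$.
\end{enumerate}
\end{prop}

\begin{proof}
For $r\ge4$ we have
$|M_v^*(\mathbb F_q)|\,q^{-\dim M_v^*}\ge(1-2^{-4})\prod_{i\ge1}(1-4^{-i})>0.64$.
By \cite[2.10]{Pra} (see \cite[\S2.7]{BE}), $\lambda_v$ is at least
$q^{r_v+1}/(q+1)$ times the left hand side. This gives (i), because
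$(r_v,|\Omega_v|)$ is $(r,\le4)$, $(r-1,2)$ or, in the excluded case, $(2,1)$.

(ii) The exact values follow from \eqref{eq:M} and the orders of the finite
classical groups. So do the values $A_q/2$ ($a=0$) and $B_q/4$ ($a=r$) for $r$ even
and $v$ split. In general $\dim M_v=a(a-1)+b^2$ and
$|M_v(\mathbb F_q)|\,q^{-\dim M_v}\le\frac54\cdot\frac32$. Hence
$\lambda_v>q^e/3$, where
\[
e=\tfrac12r^2+b(a-\tfrac12)\ \ (v\text{ unramified}),\qquad
e=\tfrac12(r-1)^2+b(a-\tfrac12)\ \ (v\text{ ramified}).
\]
In the remaining ramified cases $a\ge3$ and $b\ge2$, so $b(a-\frac12)\ge2r-5$. In
the remaining unramified cases $a\ge2$ and $b\ge1$. Then $b(a-\frac12)\ge r-\frac32$,
and $b(a-\frac12)\ge\frac32(r-2)$ if $r$ is even. We conclude by using
$A_q<q^{r(r-1)/2}$, together with $(q+1)A_q<B_q<q^{r^2/2}$ for $r$ even and
$B_q<A_q$ for $r$ odd.

(iii) For $v\in R$ use \eqref{eq:M}. For $v\notin R$ the nonstandard values of
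$\rho_v$ are:
\begin{align*}
\SL_4:&\quad \tfrac12(q^2+1)(q^2+q+1),\quad \tfrac14(q+1)^2(q^2+1)(q^2+q+1);\\
\text{quaternionic }\SL_2:&\quad \tfrac12(q-1)(q^3-1),\quad \tfrac14(q-1)(q^3-1)(q^2+1);\\
v\text{ inert}:&\quad \tfrac12(q^2+1)(q^2-q+1),\quad \tfrac12(q+1)(q^3+1);\\
v\text{ ramified}:&\quad \tfrac12(q^2+1),\quad \tfrac12(q+1)(q^2+1).\qedhere
\end{align*}
\end{proof}

We can now define the lattices of the introduction. Each is a $\Gamma_P$ in a group
given by Proposition \ref{prop:groups}, and all places not mentioned are standard.

For $N=11,16,19,31$ let $\ell\supset k_0$ be the quartic field of discriminant
$-25N$, and for $N=7$ let $\ell\supset\Q(\sqrt2)$ be the quartic field of
discriminant $-448$. Taking $R=\emptyset$ we obtain $\Gamma_N$, whose covolume we
denote by $w_N$. For $n=5$ we obtain $\Gamma_{16}^*$ from $\Gamma_{16}$ by taking
the middle vertex at the dyadic place. Its covolume is $\frac{17}2w_{16}$.

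For $n=7$, $k=\Q$ and the cubic field $\ell$ of discriminant $-23$ we obtain
$\Gamma_{\mathrm{tri}}$. Its covolume is
\begin{align}
\frac{23^{7/2}}{2^{13}\cdot63\,\pi^4}\cdot\frac{\zeta_\ell(4)}{\zeta(4)}=0.0010749\dots
\end{align}

Finally let $k=\Q$, $\ell=\Q(\sqrt D)$ and $R=\{2,3\}$. Choosing the parameter $a$
of \eqref{eq:M} at $2$ and at $3$ as indicated, we obtain the following lattices,
of covolume $V\cdot L(r,\chi_D)\,u_n$.
\begin{align}\label{eq:Theta}
\begin{array}{lll|lll}
r\text{ even}&(a_2,a_3)&V& r\text{ odd}&(a_2,a_3)&V\\ \hline
\Theta_{-3}&(r,1)&\frac14\,3^{r-1/2}B_2A_3 & \Theta_{12}&(r,r)&\frac14\,12^{r-1/2}B_2B_3\rule{0pt}{13pt}\\[3pt]
\Theta'_{-3}&(r,r-1)&\frac1{16}\,3^{r-1/2}B_2B_3 & \Theta_{5}&(0,0)&5^{r-1/2}A_2A_3\\[3pt]
\Theta_{-4}&(1,r)&\frac14\,4^{r-1/2}A_2B_3 & \Theta_{8}&(r,0)&\frac12\,8^{r-1/2}B_2A_3
\end{array}
\end{align}
In all these cases the $P_v$ are maximal, and $S_P=0$ by Proposition \ref{prop:S}.
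So the lattices are cocompact, maximal, and well defined up to conjugacy in
$\Isom(\Hy^n)$, and their covolumes are given by \eqref{eq:vol}.

For $n=5$ the values of $w_{11}$, $w_{16}$ and $w_{19}$ agree with those found in
\cite{BE,EK}. The value $w_7=0.01999\dots$ is four times the lower bound
$0.004997\dots$ computed in \cite[\S3]{EK}.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof-1}

We use the following facts about number fields.
\begin{enumerate}[(a)]
\item A field of root discriminant less than $10.5$, $6.52$, $5.6$ has degree less
than $32$, $12$, $8$, respectively \cite{Odl}.
\item A totally real field of degree $d\ge5$ has root discriminant greater than
$6.52$. For $d=4$ its discriminant is at least $725$, and for $d=3$ it is $49$, $81$
or at least $148$ \cite{Voi}. We have $h(k)=1$ for $\D_k=5,8,13,49$.
\item Among the values $\D_\ell\le1456$ of the quartic fields with one complex place,
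the multiples of $25$ are $275,400,475,775,1375$, the multiples of $64$ are $448$
and $1024$, and there is no multiple of $144$. Each of these values belongs to one
field \cite{God}.
\item A sextic field with a real place has $\D_\ell\ge28037$. If it has exactly one
complex place, then $\D_\ell\ge92779$ \cite{Poh}.
\item The complex cubic fields with $\D_\ell<140$ have class number one. All but the
field of discriminant $-23$ have $\D_\ell\ge31$ \cite[App.~B]{Coh}.
\end{enumerate}

\begin{prop}\label{prop:knotQ}
Consider the maximal lattices with $k\ne\Q$ and $[\ell:k]=2$. For $n=5$, those of
covolume at most $0.04$ are the six lattices of Table \ref{tab:five}. For $n\ge7$,
those of covolume at most $w_{19}$ are $\Gamma_{11}$, $\Gamma_{16}$ and
$\Gamma_{19}$.
\end{prop}

\begin{proof}
By \eqref{eq:vol} and Proposition \ref{prop:S} the covolume is at least
$b_r\,\E\prod\rho_v$, where
\[
b_r=b_r(\ell/k)=\frac{2\pi^r}{(r-1)!}\,\D_k^{r^2-r/2}N^{r-1/2}\,C_r^d\,
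\frac{2^{1-t}}{h^2},\qquad h=h(k).
\]
Let $\ell/k$ be any quadratic extension with $1$ or $d-1$ complex places. We claim
that $b_3>0.04$ unless
\begin{align}
(\D_k,N)\in\{(5,11),(5,16),(5,19),(5,31),(5,55),(8,7)\}. \label{eq:pairs}
\end{align}
Put $\delta=\D_k^{1/d}$ and $g=2^{1-t}N^{5/2}$, so that
$b_3=\pi^3(\delta^{15/2}C_3)^d\,g/h^2$ with $C_3=7.8625\ldots\cdot10^{-7}$. Since
$N\ge3^t$ we have $g\ge2$. If $d$ is even, an odd number of real places ramify in
$\ell/k$. Reciprocity applied to $-1$ then gives $t\ge1$, and so $g>15.5$. Note also
that $h$ is a power of $2$, and that $k$ has an extension of degree $h$ with root
discriminant $\delta$.

If $\delta\ge10.5$, then \eqref{eq:h} gives
$b_3\ge\frac{\pi^3}{32}(36\pi^{-2}\delta^{11/2}C_3)^d>0.9$. If
$6.52\le\delta<10.5$, then $h\le8$ by (a) and $\delta^{15/2}C_3>1$, so again
$b_3>0.9$. If $\delta<6.52$, then $d\le4$ and $h\le2$; this follows from (a) and
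(b), and from genus theory when $d=2$. The remaining cases are in the next table.
The bounds on $N$ come from (c) and (d). To bound $g$ we also use that the smallest
norms of prime ideals are $7,8,13$ for $\D_k=49$, and $4,5,9$ for $\D_k=5$.
\[
\begin{array}{c|c|c|c|c|c}
d&\D_k&N&g\ge&h\le&b_3>\\ \hline
4&\ge725& &15.5&2&0.12\rule{0pt}{12pt}\\
3&\ge148& &2&2&0.14\\
3&81&\ge5&5^{5/2}&2&0.043\\
3&49&\ge12&13^{5/2}&1&0.043\\
2&\ge17& &15.5&2&0.12\\
2&13& &15.5&1&0.06\\
2&12&\ge11&11^{5/2}/2&2&0.11\\
2&8&\ge16&16^{5/2}/2&1&0.05\\
2&5&\ge59&59^{5/2}/2&1&0.044
\end{array}
\]
This proves the claim. For the last four pairs in \eqref{eq:pairs}, $b_3$ is about
$0.00527$, $0.0179$, $0.0376$ and $0.0147$. For $k=k_0$ and every $r\ge3$ we have
$1.13<\E<1.21$.

Let $n=5$. The pair $(5,55)$ is excluded by $\E>1.13$. For the other five pairs
$S_P=0$, so the covolume is $w_N\prod\rho_v$. We apply Proposition
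\ref{prop:rho}(iii). For $N=7$, a nonstandard place outside $R$ gives
$\prod\rho_v\ge5/2$, and so does $R\ne\emptyset$, since $|R|$ is even. This is too
large. For $k=k_0$ we need $\prod\rho_v<27$, and all $q_v\ge4$. So $R=\emptyset$, and
the only possible nonstandard factor is $17/2$ at a ramified dyadic place. It gives
$\Gamma^*_{16}$.

Let $n\ge7$, and write $b_r^{19}$ for the value of $b_r$ at the pair $(5,19)$. For a
pair other than the first three in \eqref{eq:pairs} we have $b_3>2b_3^{19}$. The
numbers
\[
c_r=C_{r+1}/C_r=r\,(2r-1)!\,(2\pi)^{-2r-1}
\]
increase for $r\ge3$, and $c_3>9.3\cdot10^{-4}$. When $r$ is replaced by $r+1$, the
quotient $b_r/b_r^{19}$ is multiplied by
\[
(\D_k/5)^{2r+1/2}\,(N/19)\,c_r^{d-2}.
\]
This exceeds $1$: use $N\ge31$ if $k=k_0$, $N\ge3$ for the other quadratic fields,
and $\delta>3.65$ if $d\ge3$. Hence $b_r>2b_r^{19}>w_{19}$. For the first three
pairs, a nonstandard place makes the covolume larger than
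$w_{11}4^{r-1}/5$, which exceeds $w_{19}$.
\end{proof}

\begin{prop}\label{prop:tri}
For $n=7$, the only maximal triality lattice of covolume at most $0.0021$ is
$\Gamma_{\mathrm{tri}}$.
\end{prop}

\begin{proof}
We have $C_4=7.3215\ldots\cdot10^{-10}$. By \eqref{eq:vol}, Proposition
\ref{prop:S} and \eqref{eq:h}, the covolume is at least
\begin{align}
\frac{\pi^4}{6\,h(\ell)}(\D_k\D_\ell)^{7/2}C_4^d\,\E\prod\rho_v\;>\;
2\,\D_k^{7/2}\D_\ell^{5/2}(5.1\cdot10^{-9})^d. \label{eq:tri}
\end{align}
For $d\ge4$ the root discriminants of $k$ and $\ell$ are at least $5.18$ and $6.52$,
and for $d=3$ they are at least $3.65$ and $5.6$. For $d=2$ we have
$\D_\ell\ge92779$. In these cases the right hand side exceeds $0.01$. For $d=1$ and
$\D_\ell\ge140$ it exceeds $0.0023$.

In the remaining cases $h(\ell)=1$ by (e), and $\E\ge\zeta(2)/\zeta(4)^2>1.4$. For
$\D_\ell\ge31$ the left hand side of \eqref{eq:tri} exceeds $0.0027$. For
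$\D_\ell=23$ no prime is totally ramified, and $2$ is inert, so that $\Omega_2=1$.
By Proposition \ref{prop:rho}(i), a nonstandard prime would have $\rho_p>5$.
\end{proof}

\begin{prop}\label{prop:Q}
Consider the maximal cocompact lattices with $k=\Q$ and $[\ell:\Q]\le2$. For
$n=5,7,9$ their covolumes exceed $0.05$, $0.008$, $0.6$, respectively. For $n\ge11$
the three smallest are those in \eqref{eq:Theta}, and all others are strictly
larger. The covolumes increase strictly in the order of \eqref{eq:Theta}, except
that $\Theta'_{-3}$ and $\Theta_{-4}$ change places for $r\ge18$.
\end{prop}

\begin{proof}
Here $|R|\ge2$. Write the covolume as $V\cdot L_{\ell/\Q}(r)\,u_n$, and note that
$\zeta(r)^{-1}\le L_{\ell/\Q}(r)\le\zeta(r)$. By \eqref{eq:vol}, Proposition
\ref{prop:S} and the functional equation of $\zeta$,
\begin{align}
V\ge2^{1-t}\,\D_\ell^{r-1/2}\prod_p\rho_p . \label{eq:V}
\end{align}
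This includes the case $\ell=\Q$. If $t\ge2$, then $\D_\ell\ge12\cdot5^{t-2}$. We use
Proposition \ref{prop:rho} throughout.

\emph{The case $r=3$.} Here $u_5=1/23040$. For $\D_\ell=1$, $5$, $8$ and
$\D_\ell\ge12$, the bound \eqref{eq:V} gives respectively
\[
V\ge2\cdot\tfrac{21}4\cdot104,\qquad 5^{5/2}\cdot5\cdot12,\qquad
8^{5/2}\cdot\tfrac32\cdot20,\qquad \tfrac12\,12^{5/2}\cdot\tfrac32\cdot4 .
\]
In each case $V\cdot L_{\ell/\Q}(3)>1200$.

\emph{The case $r=4$.} Here $\ell$ is imaginary, so
$V\ge\frac14\,3^{7/2}A_2A_3>2.1\cdot10^5$, while $u_7>4.3\cdot10^{-8}$.

\emph{The case $r\ge6$ even.} Again $\ell$ is imaginary. Put
\[
y_q=\frac{B_q}{A_q}=(q+1)\prod_{j=1}^{r/2-1}\frac{q^{2j+1}+1}{q^{2j}+1}.
\]
Then $1.29<2^{-r/2}y_2<1.32$ and $1.23<3^{-r/2}y_3<1.24$. Let $V_{-3}$, $V'$ and
$V_{-4}$ be the values in \eqref{eq:Theta}. We have $V_{-3}=4V'/y_3<V'/8$ and
$V_{-3}<V_{-4}/8$, and
\begin{align}
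V'/V_{-4}=\tfrac14(3/4)^{r-1/2}y_2 .
\end{align}
This quotient exceeds $1/1.9$. It is less than $0.98$ for $r\le16$, and greater than
$1.07$ for $r\ge18$. This gives the stated order. As $\zeta(6)^2<1.04$, it remains to
show that $V>2.4\,V'$ for every other lattice. Each lower bound for $V/V'$ below
increases with $r$, so it suffices to evaluate it at $r=6$.
\begin{itemize}
\item If $R\ne\{2,3\}$, then $V\ge\frac14\,3^{r-1/2}A_2A_5$. Since
$A_5/A_3\ge(3/2)^{r(r-1)/2}$, we get $V/V'\ge4(3/2)^{r(r-1)/2}/(y_2y_3)>4$. So let
$R=\{2,3\}$.
\item If $\D_\ell\ge8$, then $V\ge\frac14\,8^{r-1/2}A_2A_3$, and
$V/V'\ge4(8/3)^{r-1/2}/(y_2y_3)>2.4$.
\item If $\D_\ell=7$, then $3$ is inert, and $V/V'\ge4(7/3)^{r-1/2}/y_2>30$.
\item If $\D_\ell=4$, any change in the local data of $\Theta_{-4}$ multiplies $V$ by
at least $y_2/3$. Then $V/V'\ge(4/3)^{r+1/2}>6$.
\item If $\D_\ell=3$, any change in the local data of $\Theta_{-3}$, other than the
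one giving $\Theta'_{-3}$, multiplies $V$ by at least $2^{3(r-2)/2}/3$. Then
$V/V'\ge8^{r/2}/(6y_3)>2.5$.
\end{itemize}

\emph{The case $r\ge5$ odd.} Now $\ell$ is $\Q$ or real quadratic. Put
\[
x_q=\frac{A_q}{B_q}=\prod_{j=1}^{(r-1)/2}\frac{q^{2j}+1}{q^{2j-1}+1}
=\xi_q\,q^{(r-1)/2}.
\]
Then $0.77<\xi_2<0.79$ and $0.81<\xi_3<0.82$. Put $F=4V/(B_2B_3)$. The values of $F$
for the lattices in \eqref{eq:Theta} are
\[
F_{12}=12^{r-1/2},\qquad F_5=4\cdot5^{r-1/2}x_2x_3,\qquad F_8=2\cdot8^{r-1/2}x_3 .
\]
Hence
\begin{align}
\frac{F_5}{F_{12}}=\sqrt{\tfrac{20}3}\,\xi_2\xi_3\Bigl(\frac{25}{24}\Bigr)^{(r-1)/2},
\qquad
\frac{F_8}{F_5}=\sqrt{\tfrac25}\,\xi_2^{-1}\Bigl(\frac{32}{25}\Bigr)^{(r-1)/2}.
\label{eq:ratios}
\end{align}
Both quotients exceed $1.6$ for $r\ge7$. For the other lattices we have the following
bounds.
\begin{itemize}
\item If $\ell=\Q$, then $F\ge x_2x_3\,6^{3(r-1)/2}/18$. So let $\D_\ell\ge5$.
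\item If $R\ne\{2,3\}$, then
$F\ge5^{r-1/2}B_5/B_3\ge5^{r-1/2}(5/3)^{(r-1)^2/2}$. So let $R=\{2,3\}$.
\item If $\D_\ell\ge13$ is prime to $3$, then $F\ge2\cdot13^{r-1/2}x_3$.
\item If $\D_\ell\ge21$, then $F\ge21^{r-1/2}/2$.
\item If $\D_\ell\in\{5,8,12\}$, then $S_P=0$. Any change in the local data multiplies
$F$ by at least $x_2$, so $F\ge x_2F_{12}$.
\end{itemize}
For $r=7$ each of these five bounds exceeds $1.9\,F_8$, and their quotients by $F_8$
increase with $r$. For $r=5$ they all exceed $59000$, as do $F_{12}$, $F_5$ and $F_8$.
Since then $B_2B_3/4=275184$ and $u_9>4.4\cdot10^{-11}$, the covolume exceeds $0.6$.
\end{proof}

For $n\le11$, Theorem \ref{thm:main} follows from Propositions
\ref{prop:knotQ}--\ref{prop:Q} and the values in Table \ref{tab:main}. For $n=11$ one
also uses that the covolume of $\Theta'_{-3}$ is more than eight times that of
$\Theta_{-3}$, hence more than $w_{16}$.

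Let $r\ge7$. The three values of $V$ in \eqref{eq:Theta} are less than
$X_r=\frac14\,8^{r-1/2}A_2A_3$. Since $\E>1.13$ for $k_0$ and
$\prod_i\zeta(2i)<1.83$, we have
\[
w_{11}/u_n>Y_r=0.6\cdot5^{r^2-r/2}\,11^{r-1/2}\,C_r .
\]
Now $X_7<1.7\cdot10^{21}$ and $Y_7>6.5\cdot10^{21}$. Moreover $c_r\ge c_7>0.046$, so
\[
Y_{r+1}/Y_r=11\cdot5^{2r+1/2}c_r>25^r,\qquad X_{r+1}/X_r\le8(2^r+1)(3^r+1).
\]
Therefore the three lattices of \eqref{eq:Theta} have smaller covolume than
$\Gamma_{11}$. By Proposition \ref{prop:knotQ} they are smaller than every lattice
with $k\neq\Q$, and Proposition \ref{prop:Q} completes the proof of Theorem
\ref{thm:main}.

\section{Proof of Theorem \ref{thm:five}}
\label{sec:proof-2}

Let $n=5$. By Propositions \ref{prop:knotQ} and \ref{prop:Q}, a cocompact arithmetic
lattice of covolume at most $0.04$ is conjugate to a subgroup of $\Gamma_{11}$,
$\Gamma_{16}$, $\Gamma_{19}$, $\Gamma_7$, $\Gamma_{31}$ or $\Gamma_{16}^*$. Its index
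is at most $26$, $10$, $6$, $2$, $1$, $1$, respectively. To list these subgroups we
need presentations of the first four groups.

Let $\Delta_N$ be the normalizer of $\Gamma_N$ in $\Isom(\Hy^5)$. The Coxeter prisms
$[5,3,3,3,3]$ and $[5,3,3,3,4]$ are arithmetic, and their volumes $0.000767\dots$ and
$0.001984\dots$ are computed in \cite[\S4]{EK}. As in \cite[Theorem 2]{EK}, it
follows that their reflection groups are $\Delta_{11}$ and $\Delta_{16}$.

Let $\Sigma_{19}$ be the linear Coxeter diagram $[5,3,3,3,5]$. Let $\Sigma_7$ be the
pentagon with labels $3,3,3,3,4$, with a sixth node joined by a simple edge to the
node opposite the edge of label $4$. Each diagram has one nontrivial symmetry $\tau$.
It describes a simplex with two ($N=19$) or one ($N=7$) ultra-ideal vertices. Cutting
these off along their polar hyperplanes gives a compact Coxeter polytope $\Pi_N$ (see
\cite{ImH} and \cite{BY}). Let $W_N$ be its reflection group.

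\begin{prop}\label{prop:Cox}
For $N=19$ and $N=7$ we have $\Delta_N=W_N\rtimes\langle\tau\rangle$, up to conjugacy.
\end{prop}

\begin{proof}
Let $\OO$ be the ring of integers of $k$. Let $L$ be the $\OO$-span of normal vectors
$e_1,\dots,e_6$ of the simplex, with $(e_i,e_i)=2$, and put $Q(x)=(x,x)/2$. With
$\omega=(1+\sqrt5)/2$, the determinant of $L$ is $-\omega^{-3}\varpi$ with
$\varpi=4+\omega$ for $N=19$. For $N=7$ it is $-(1+\sqrt2)\varpi$ with
$\varpi=3+\sqrt2$. In both cases $\varpi$ has norm $N$, and the conjugate form is
positive definite.

The stabilizers $P_v$ of $L$ in the spinor group are hyperspecial away from $\varpi$,
and special at $\varpi$. Hence $\Gamma_P=\Gamma_N$. Let $\Delta$ be the group of
automorphisms of $L$ that preserve $\Hy^5$. Then
$\Lambda'_P\subset\Delta\cap H\subset\Gamma_P$, and $[\Gamma_P:\Lambda'_P]=2$ by
\eqref{eq:index}.

Call $x^\perp$ a \emph{wall} if $x$ lies in the dual lattice $L^*$ and
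$Q(x)=1/\varpi$. The reflection in a wall lies in $\Delta$. The subdiagrams of the
ultra-ideal vertices have determinant $-2\omega^{-3}$, respectively $-2(1+\sqrt2)$. So
the polar hyperplanes are walls, and
$W_N\rtimes\langle\tau\rangle\subset\Delta$. The product of the reflections in
$e_1^\perp$ and in a wall has spinor norm $\varpi$, so it is not in $\Lambda'_P$. Thus
$\Delta\cap H=\Gamma_N$ and $\Delta=\Delta_N$.

No multiple of $\varpi$ has both conjugates in the interval $(0,4)$. If a wall
$x^\perp$ meets $e_i^\perp$, both conjugates of $\varpi(x,e_i)^2$ lie in $[0,4)$, so
$(x,e_i)=0$. Suppose that two distinct walls $x^\perp$ and $y^\perp$ meet. Since
$L^*/L\cong\OO/\varpi$, we may choose the signs so that $x-y\in L$. Then both
conjugates of $\varpi Q(x-y)$ lie in $(0,4)$, which is impossible. So the walls are
disjoint.

A wall through the interior of $\Pi_N$ would cut out a compact $4$-polytope, and so
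would meet at least five of the $e_i^\perp$. It would be orthogonal to them, and hence
be a polar hyperplane, which is absurd. Let $W'$ be generated by the reflections in the
$e_i^\perp$. It follows that $U=W'\Pi_N$ is the closure of a component of the
complement of the walls. The group $W_N$ is transitive on these components, and
$W'\rtimes\langle\tau\rangle$ is transitive on the walls that bound $U$. It therefore
suffices to consider the subgroup $\Delta'\subset\Delta$ that preserves both $U$ and
the wall spanned by a polar facet $F$ of $\Pi_N$.

The group $\Delta'$ acts faithfully and discretely on this wall, and contains the
reflection group of the simplex $F$. A reflection subgroup of finite index in an
infinite irreducible Coxeter group has at least as many generators as the group
\cite{FT}. So the chamber of the reflection subgroup of $\Delta'$ is a compact Coxeter
simplex that tiles $F$. The volumes of the five compact Coxeter $4$-simplices are
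proportional to $2,17,34,52,55$ \cite{JKRT}, and $F$ is the first or the last one.
Hence the chamber is $F$, and $\Delta'$ is generated by reflections of $W'$ and by
symmetries of $F$. The only nontrivial symmetry is $\tau$, for $N=7$.
\end{proof}

\begin{prop}\label{prop:perm}
Let $a,b,c,d,e$ be the generators of the Coxeter group $[5,3,3,3]$, in this order. In
any action of this group on a set $X$ with $|X|\le26$, the element $bc$ acts trivially.
\end{prop}

\begin{proof}
The rotation subgroup $J$ of $\langle a,b,c,d\rangle$ is a central product of two
copies of $\SL_2(5)$, with center $\langle z\rangle$. An orbit of the first copy on
which $z$ acts nontrivially has stabilizers of odd order. So it has $24$ points and is
unique. The second copy preserves it, and acts on it through a centralizer of order
$4$, hence trivially. But the second copy contains $z$. So $z$ acts trivially on $X$,
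and $J$ acts through $\mathfrak A_5\times\mathfrak A_5$. On each orbit either one
factor acts trivially, or the action is the product action on $5\times5$ points.

The elements $x=ab$ and $bc$ have nontrivial components in both factors. Suppose that
the product action occurs, and put $m=|X|-25\in\{0,1\}$. Then $x$ has $m$ fixed points
and $bc$ has $m+4$. The element $de$ is conjugate to $bc$. But it commutes with $x$,
so its number of fixed points is congruent to $m$ modulo $5$. This is a contradiction.

Thus one factor acts trivially on each orbit. Let $z'$ be the central involution of
$\langle a,b,c\rangle$. Then $zz'$ is a reflection, and $y=zz'd$ is a rotation of order
$5$ in the plane orthogonal to the plane of $x$. In each factor the components of $x$
and $y$ generate the same subgroup. So $x$ and $y$ have the same orbits on $X$. The
permutations $y$ and $de$ commute with $x$, and their product $z'e$ has order at most
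$2$. Hence they generate a quotient of $\mathfrak A_5$ that permutes the orbits of $x$.
Since $y$ preserves each of these orbits, so does the whole group. It then acts on each
of them through a cyclic group, and so trivially. Thus $y$ acts trivially, and
therefore so does $J$.
\end{proof}

For $N=11,16,19$, let $s_1,\dots,s_5\in\Delta_N$ be the generators of a subdiagram
$[5,3,3,3]$, and let $p$ be the reflection in the corresponding polar facet. The
elements $s_ip$ generate a copy of $[5,3,3,3]$ in $\Gamma_N$. By Proposition
\ref{prop:perm}, every subgroup of index at most $26$ in $\Gamma_N$ contains the normal
closure $K$ of $s_2s_3$. For $N=7$ let $s_2,s_3$ be two generators joined by a simple
edge. Every subgroup of index two contains the normal closure $K$ of $s_2s_3$. Since
$s_2$ inverts $s_2s_3$, the group $K$ is normal in $\Delta_N$.

In $\Delta_N/K$, all generators connected to $s_2$ by a path of edges with odd labels
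become equal to a single involution $s$, which is central. From the presentations we
read off that $\Delta_N/K=\langle s\rangle\times\Gamma_N/K$, and that
\[
\Gamma_{11}/K\cong\Z/2,\qquad \Gamma_{16}/K\cong\Gamma_{19}/K\cong\Z/2*\Z/2,\qquad
\Gamma_7/K\cong(\Z/2)^2 .
\]
The two free factors come from the two bases of the prism for $N=16$, and from $p$ and
$\tau$ for $N=19$. The group $\Z/2*\Z/2$ has one conjugacy class of subgroups of each
odd index, and three of each even index. So Table \ref{tab:five} lists the subgroups up
to conjugacy in $\Delta_N$.

It remains to exclude further conjugacies. Lattices with different splitting fields are
not commensurable, and the covolume of $\Gamma^*_{16}$ is not an integral multiple of
$w_{16}$. Suppose that $g\in\Isom(\Hy^5)$ conjugates a subgroup of $\Gamma_N=\Gamma_P$
onto a subgroup $\Gamma$ of index at most $10$. Then $g$ induces a $k$-automorphism of
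$\G$, and $\Gamma$ normalizes both $P_v$ and $g(P_v)$. By strong approximation,
$P_v\cap g(P_v)$ has index at most $10$ in $P_v$. If $g(P_v)\ne P_v$, this intersection
lies in a proper parahoric subgroup of $P_v$. But a proper parabolic subgroup of
$\SL_4$, $\mathrm{SU}_4$ or $\mathrm{Sp}_4$ over a finite field has index at least
$15$. So $g$ normalizes every $P_v$, and $g\in\Delta_N$. This proves Theorem
\ref{thm:five}.

\section{Remarks on the volume spectrum}
\label{sec:rmks}

The proof of Corollary \ref{cor:spec} needs one more fact in dimension nine. We obtain
it by counting intersections with totally geodesic hypersurfaces, an idea that goes
back to Millson \cite{Mil}.

\begin{prop}\label{prop:nine}
For $n=9$ the group $\Gamma_{11}$ maps onto $\Z/2*\Z/2$. In particular it has subgroups
of every index.
\end{prop}

\begin{proof}
Take two copies $e_1,\dots,e_4$ and $e'_1,\dots,e'_4$ of the diagram $[5,3,3]$. Join
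$e_3$ to $e_3'$ with label $5$. Add a node $f_1$ joined to $e_4$ and $e_4'$ by simple
edges, and a node $f_2$ joined to $f_1$ with label $5$. Let $L$ be the lattice over
$\OO=\Z[\omega]$ defined by this diagram, as in the proof of Proposition
\ref{prop:Cox}, and let $\sigma$ exchange the two copies.

The form $Q$ on the span of the $e_i-e'_i$ has a totally positive definite matrix
$\Phi$, with diagonal $(2,2,2+\omega,2)$ and determinant $\varpi=3+\omega$. On the span
of the $e_i+e_i'$, $f_1$ and $f_2$, the leading minors of the Gram matrix are, up to
powers of $2$,
\[
2,\quad3-\omega,\quad5-4\omega,\quad7-7\omega,\quad4-6\omega,\quad
8-5\omega=-\omega^{-5}.
\]
Hence $L$ has signature $(9,1)$, its conjugate is positive definite, and
$\det L=-\omega^{-5}\varpi$. Note that $\varpi$ has norm $11$. Define $\Delta$ and the
walls as before. Each $g\in\Delta$ acts on $L^*/L\cong\OO/\varpi$ by a sign
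$\epsilon(g)$.

Let $y\in L^*$ satisfy $(y,e_3)=-(y,e_3')=1$ and be orthogonal to the other basis
vectors. Then $\sigma y=-y$, and
\[
Q(y)=(\Phi^{-1})_{33}=2(3-\omega)/\varpi=1/\varpi+\omega^{-2}.
\]
So $\epsilon(\sigma)=-1$, and $L^*$ represents $1/\varpi$ at every place. Since $L^*$
is indefinite of rank at least $4$, it represents $1/\varpi$ globally
\cite[104:3]{OM}. Thus walls exist, and $\Delta\cap H=\Gamma_{11}$ as before.

Suppose that a wall $x^\perp$ contains the fixed set of $\sigma$, so that
$\sigma x=-x$. For $i\ne3$, the Cauchy--Schwarz inequality for $\Phi$ gives
$(x,e_i)^2\le2/\varpi$ at both real places. Taking norms, we get $(x,e_i)=0$. Then
$x\in\OO y$, which is incompatible with $Q(x)=1/\varpi$. The walls are locally finite,
so $\sigma$ fixes a point $p_0$ that lies on no wall.

Let $X=\{x\in y+L: Q(x)=1/\varpi\}$. This set contains exactly one normal vector of
each wall, and $gX=\epsilon(g)X$. The function
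\[
\phi(p)=\tfrac12\sum_{x\in X}\bigl(\sgn(x,p)-\sgn(x,p_0)\bigr)
\]
on $\Hy^9$ satisfies $\phi(gp)=\phi(gp_0)+\epsilon(g)\phi(p)$. So $\Delta$ acts on $\Z$
by the isometries $m\mapsto\phi(gp_0)+\epsilon(g)m$. The element $\sigma$ acts by
$m\mapsto-m$. The reflection in a wall has $\epsilon=-1$ and fixes a point where
$\phi\in\frac12+\Z$, so it acts by $m\mapsto c-m$ with $c$ odd. Hence the image of
$\Delta$ is infinite dihedral. The reflection in $e_1^\perp$ has $\epsilon=1$ and
finite order, so it acts trivially. Therefore $\Gamma_{11}$ has the same image as
$\Delta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spec}]
By \eqref{eq:index} the smallest lattice has a subgroup of index two. By Theorem
\ref{thm:main}, a volume other than $v_0$, $2v_0$, $v_1$ is at least
$\min(3v_0,2v_1,v_2)$. For $n\le13$ the assertions follow from Table \ref{tab:main} and
Proposition \ref{prop:nine}. For odd $r\ge9$, the constant $\sqrt{20/3}\,\xi_2\xi_3$ in
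\eqref{eq:ratios} lies between $1.614$ and $1.618$. Hence $v_1<2v_0<v_2$ for $r=9,11$,
and $2v_0<v_1<3v_0$ for $13\le r\le31$.
\end{proof}

In the odd dimensions not listed in Corollary \ref{cor:spec} we have $v_1>3v_0$, and by
\eqref{eq:index} the smallest lattice has an abelian quotient of order $8$. So the
third volume is $3v_0$ if this lattice has a subgroup of index three, and
$\min(v_1,4v_0)$ otherwise. We have not been able to decide which case occurs.

Finally, arithmeticity cannot be dropped from Theorem \ref{thm:five}. Gluing the prisms
$[5,3,3,3,3]$ and $[5,3,3,3,4]$ along their common base $[5,3,3,3]$ gives a compact
Coxeter prism (cf.\ \cite{BY}). Its rotation group has covolume
$w_{11}+w_{16}=0.0055039\dots$. This value is smaller than $w_{19}$ and does not arise
from Table \ref{tab:five}. Hence one of the four smallest volumes of compact orientable
hyperbolic $5$-orbifolds is attained only by nonarithmetic orbifolds. Our methods do
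not decide whether the smallest one is arithmetic.

\end{document}
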